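\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sO}{\mathcal O}
\newcommand{\THH}{{\rm THH}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\fib}{{\rm fib}}
\newcommand{\tp}{{\rm top}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On $K_0$ of polynomial extensions of graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
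We study the $K$-groups of polynomial extensions of normal graded domains.
We show that Bass' question, whether $K_n(R) = K_n(R[t])$ forces
$K_n(R) = K_n(R[t_1,t_2])$, has a negative answer for finitely generated
algebras in every positive characteristic. We also show that in no
characteristic does a fixed number of variables suffice to test
$K_0$-regularity.
\end{abstract}

\section{Introduction}
Let $R$ be a ring. The group $K_n(R)$ is a direct summand of
$K_n(R[t_1, \dots, t_s])$, and we write
$$NK_n(R;s) = K_n(R[t_1, \dots, t_s])/K_n(R).$$
One calls $R$ $K_n$-regular if these groups vanish for all $s$. Regular
noetherian rings have this property for every $n$. For singular rings, the
following question of Bass ([B], Question ${\rm (VI)}_n$) asks whether the
first variable already controls the second.

\medskip\noindent
{\bf Question (Bass).} {\it Does $NK_n(R;1) = 0$ imply $NK_n(R;2) = 0$?}
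\medskip

Corti\~nas, Haesemeyer, Walker and Weibel studied this question for
$\Q$-algebras. They proved in [CHWW1] that the answer is positive for algebras
essentially of finite type over a field of infinite transcendence degree over
$\Q$. They showed in [CHWW2] that it is negative, with $n = 0$, for the
surface $z^2 + y^3 + x^{10} + x^7y = 0$ over a number field. Shen ([S]) has
since related the question to higher Du Bois singularities, again in
characteristic zero. As far as we know, the question has remained open for
finitely generated commutative algebras over fields of positive
characteristic, and over $\Z$. Nor was it known, in any characteristic,
whether two variables, or some other fixed number of them, suffice to test the
$K_n$-regularity of such algebras. We settle these problems for all $n \le 0$.
Rings are commutative unless we say otherwise.

\begin{theorem}\label{thm1}
Let $k$ be a field of characteristic $p > 0$ with $[k : k^p] = p^e$ finite.
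Let $r \ge 0$ and $n \le 0$ be integers. There is a normal graded domain $R$
of dimension $r - n + e + 9$, finitely generated over $k$ and smooth away from
one point, such that $NK_n(R;s) = 0$ if and only if $s \le r$.
\end{theorem}

The case $r = 1$ answers Bass' question over every perfect field and every
finitely generated field of positive characteristic. A simpler form of the
construction works in characteristic zero. There it covers exactly the fields
which are not excluded by the positive result of [CHWW1].

\begin{theorem}\label{thm2}
Let $k$ be a field of finite transcendence degree $e$ over $\Q$. Then the
conclusion of Theorem~\ref{thm1} holds, with $R$ of dimension $r - n + e + 2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $r \ge 1$, and let $k_0$ be any prime field. Each of the following
exists. \\
(i) A finitely generated normal $k_0$-domain $R$ such that all finitely
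generated projective modules over $R[t_1, \dots, t_r]$ are stably free, while
some over $R[t_1, \dots, t_{r+1}]$ are not. \\
(ii) For every $n \le -1$, a reduced, flat, finitely generated $\Z$-algebra
$R$ with $NK_n(R;r) = 0$ and $NK_n(R;r+1) \neq 0$. \\
(iii) For every $n \in \Z$, an associative $k_0$-algebra $R$ with
$NK_n(R;r) = 0$ and $NK_n(R;r+1) \neq 0$.
\end{corollary}

Our method has a parallel in Krishna's work [K] on Geller's conjecture. He compares a
curve singularity with its normalisation by a Mayer-Vietoris sequence, and
confines the discrepancy to an Artinian quotient. The theorems of Corti\~nas
([CO]) and Goodwillie ([GO]) then move it into cyclic homology, where
differential forms detect it. We make a similar comparison, with a resolution of a cone in
place of the normalisation, and with topological cyclic homology, for which
the needed descent theorem is due to Land and Tamme ([LT]). In characteristic
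zero, the resulting formula (Theorem~\ref{MV}) is a variant of those in
[CHWW1] and [CHWW3].

The examples need two further ingredients. First, products with orbifold lines
let us move the weight one part of the discrepancy into very negative degrees,
while all other weights stay in positive degrees. This suffices in
characteristic zero. In characteristic $p$, B\"okstedt periodicity tends to
spread the weight one part over all higher degrees. We prevent this by means
of a rational surface whose twisted Hodge cohomology is non-zero in weight one
and zero in weight $p$.

\medskip\noindent
{\bf Remark.} Our commutative examples all have $n \le 0$. We prove nothing
about commutative rings when $n \ge 1$, or about fields with $[k : k^p]$
infinite.

\section{Some results on logarithmic differential forms}
This section contains the geometry. All varieties in it are defined over a
prime field $k_0$, and differential forms are taken over $k_0$. By a
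{\it polarised pair} $(B, D)$ we mean a smooth, projective, geometrically
connected variety $B$ with an ample $\Q$-divisor
$$D = \sum_{i=1}^c \frac{a_i}{m_i} C_i.$$
We require that $\sum C_i$ has simple normal crossings, that the $m_i$ are
distinct primes which are invertible in $k_0$, and that $m_i$ does not divide
$a_i$. For an integer $w$, put $\Delta(w) = \ce{wD} - \fl{wD}$ and
$$\Omega^j_w = \Omega^j_B(\log \Delta(w))(\fl{wD}), \qquad
H^{j,q}_w(B, D) = H^q(B, \Omega^j_w).$$
The product of two polarised pairs with no denominator in common is a
polarised pair, with the sum of the two pull-backs as its divisor. By the
K\"unneth formula, its bigraded space $H^{*,*}_w$ is the tensor product of
those of the factors.

Following Demazure ([D], see also [KO]), we put
$$R = \bigoplus_{w \ge 0} H^0(B, \sO(\fl{wD}))T^w, \qquad X = \Spec(R),$$
$$Y = \Spec_B \bigoplus_{w \ge 0} \sO(\fl{wD})T^w, \qquad
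U = \Spec_B \bigoplus_{w \in \Z} \sO(\fl{wD})T^w.$$
Then $R$ is a finitely generated normal domain of dimension $\dim B + 1$, and
it remains so after any extension of $k_0$. The map $Y \to X$ is proper. It
contracts $Y - U$ to the vertex $o$ and identifies $U$ with $X - \{o\}$. The
group $\G_m$ acts on these schemes, and a subscript $w$ will denote the part
of weight $w$.

We shall compute in the following charts. Locally, $B$ is \'etale over $\A^d$,
with $D$ the pull-back of $\sum_{i=1}^d (a_i/m_i)\{x_i = 0\}$. Here we
renumber, and allow $(a_i, m_i) = (0,1)$. For this divisor on $\A^d$, the
scheme $Y$ is toric. Its characters are the monomials $x^bT^w$, and its cone
is spanned by the linear forms
$$v_0(b, w) = w, \qquad v_i(b, w) = m_ib_i + a_iw \quad (1 \le i \le d).$$
The open subset $U$ corresponds to the face spanned by $v_1, \dots, v_d$. We
call this {\it the toric case}.

\begin{lemma}\label{forms}
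The variety $U$ is smooth, and for all $j$ and $w$ there is an exact sequence
$$\cdots \lra H^{j,q}_w \lra H^q(U, \Omega^j_U)_w \lra H^{j-1,q}_w \lra
H^{j,q+1}_w \lra \cdots.$$
\end{lemma}
{\bf Proof.}
A rational $j$-form of weight $w$ on $U$ can be written uniquely as
$T^w(\alpha + d\log T \wedge \beta)$, with $\alpha$ and $\beta$ rational forms
on $B$. Let $\pi : U \to B$ be the projection, which is affine. It suffices to
show that $U$ is smooth, and that $\alpha \mapsto T^w\alpha$ and the
projection to $\beta$ give an exact sequence
\begin{equation}\label{euler}
0 \lra \Omega^j_w \lra (\pi_*\Omega^j_U)_w \lra \Omega^{j-1}_w \lra 0.
\end{equation}
By \'etale base change, we may assume that we are in the toric case.

A prime $\ell$ divides at most one $m_i$, and then it does not divide $a_i$.
So $v_1, \dots, v_d$ are linearly independent modulo every prime. They are
therefore part of a basis of the lattice, and $U$ is smooth.

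Fix $(b, w)$ with $v_i(b,w) \ge 0$ for all $i \ge 1$. The $j$-forms on $U$ of
this degree are $x^bT^w \cdot \Lambda^j W$. Here $k_0^{d+1}$ is identified
with the span of the $d\log x_i$ and $d\log T$, and $W \subset k_0^{d+1}$ is
the common kernel of those $v_i$, $i \ge 1$, which vanish at $(b,w)$. As the
$m_i$ are invertible in $k_0$, the coefficient of $d\log T$ gives a surjection
$W \to k_0$. Its kernel $W'$ is spanned by the $d\log x_i$ with
$v_i(b,w) > 0$, and $x^b \cdot \Lambda^jW'$ is exactly the part of degree $b$
of $\Omega^j_w$. Thus (\ref{euler}) is the direct sum of the exact sequences
$0 \to \Lambda^jW' \to \Lambda^jW \to \Lambda^{j-1}W' \to 0$.
$\hfill \square$

\begin{lemma}\label{res}
There is a proper $\G_m$-equivariant map $\tilde Y \to X$, which is an
isomorphism over $U$, with the following properties. \\
(i) $\tilde Y$ is smooth and is covered by invariant affine open sets, and
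$E = \tilde Y - U$ is a simple normal crossing divisor. \\
(ii) The group $H^q(\tilde Y, \Omega^j(\log E)(-E))_w$ is zero for $w \le 0$,
and it maps isomorphically to $H^q(U, \Omega^j)_w$ for $w > 0$.
\end{lemma}
{\bf Proof.}
Let $Z \to \A^c$ be the scheme $Y$ formed from the divisor
$\sum_{i=1}^c (a_i/m_i)\{x_i = 0\}$ on $\A^c$. Choose a toric resolution
$\tilde Z \to Z$ which is an isomorphism over the smooth locus ([CLS],
Theorem~11.1.9). Equations for $C_1, \dots, C_c$ on an open set $V \subset B$
give a map $V \to \A^c$ and identify $Y|_V$ with $V \times_{\A^c} Z$. A change
of equations alters this identification by a $V$-valued point of the torus of
$Z$, which also acts on $\tilde Z$. Hence the schemes
$V \times_{\A^c} \tilde Z$ glue to a scheme $\tilde Y$, proper over $Y$.

Near a given point of $B$, take the equation $1$ for each $C_i$ which misses
the point, and extend the other equations to \'etale coordinates. This shows
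that $\tilde Y$ is locally the \'etale base change of a toric resolution in
the toric case, and (i) follows. By flat base change and a finite affine cover
of $B$, it is enough to prove (ii) in the toric case.

Let $H_i \subset \tilde Y$ be the divisor of the ray $v_i$, for
$1 \le i \le d$. The components of $E$ correspond to the other rays. These are
non-negative combinations of $v_0, \dots, v_d$ in which $v_0$ has a positive
coefficient. Choose a basis $z_0, \dots, z_d$ of the characters with
$v_i(z_l) = \delta_{il}$ for $i \ge 1$. Taking residues along the $H_i$, we
find
$$\Omega^1(\log E) = \sO \, d\log z_0 \oplus
\bigoplus_{i=1}^d \sO(-H_i) \, d\log z_i.$$
So $\Omega^j(\log E)(-E)$ is an equivariant direct sum of sheaves
${\mathcal L} = \sO(-E - \sum_{i \in I} H_i)$ with
$I \subset \{1, \dots, d\}$, and we may prove (ii) for each of these.

The fan of $\tilde Y$ triangulates a simplex. For a character $\chi$, call a
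ray $v$ {\it bad} if $\chi$, as a rational section of $\mathcal L$, has a pole
along the divisor of $v$. Then $H^q(\tilde Y, {\mathcal L})_{\chi}$ is the
reduced cohomology in degree $q-1$ of the full subcomplex on the bad rays
([CLS], Theorem~9.1.3, whose proof is valid over any field). Let $\mu$ be the
real character which takes the value $-\epsilon$ on $v_0$ and on the $v_i$
with $i \in I$, and the value $0$ on the other $v_i$. For small
$\epsilon > 0$, a ray $v$ is bad exactly when $v(\chi + \mu) < 0$. Hence the
subcomplex is a deformation retract of a convex set, and is empty or
contractible. It is empty precisely when $v_0(\chi) > 0$ and none of
$v_1, \dots, v_d$ is bad. This says that $\chi$ has positive weight and is a
section of $\mathcal L$ on $U$. Since $U$ is affine in the toric case, (ii)
follows.
$\hfill \square$
\\

We now construct the pairs from which our examples are built.
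\begin{lemma}\label{curves}
Let $5 \le a < b < c$ be primes which are invertible in $k_0$, and consider on
$\PP^1$ the ample divisors
$$D^- = \Big(1 - \frac1a\Big)[0] - \frac1b[1] - \frac1c[\infty], \qquad
D^+ = \frac1a[0] + \frac1b[1] - \frac1c[\infty].$$
(i) $H^{*,*}_1(\PP^1, D^-)$ is one-dimensional, of bidegree $(0,1)$, and
$H^{*,1}_w(\PP^1, D^-) = 0$ for $w \ge 2$. \\
(ii) $H^{*,*}_w(\PP^1, D^+)$ is one-dimensional, of bidegree $(1,0)$, for
$1 \le w < a$, and $H^{*,1}_w(\PP^1, D^+) = 0$ for $w \ge 1$.
\end{lemma}
{\bf Proof.}
For any ample $D$ and $w \ge 1$, the line bundle $\Omega^1_w$ has degree
$\deg \ce{wD} - 2 \ge -1$, so it has no $H^1$. Next,
$$\deg \fl{wD^-} = w - \ce{w/a} - \ce{w/b} - \ce{w/c} \ge w - 3\ce{w/5},$$
which is at least $-1$ for $w \ge 2$. For $w = 1$ we have
$\Omega^0_1 = \sO(-2)$ and $\Omega^1_1 = \sO(-1)$. This proves (i). Similarly
$\deg \fl{wD^+} = \fl{w/a} + \fl{w/b} - \ce{w/c} \ge -1$ for all $w \ge 1$.
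For $1 \le w < a$ we have $\Omega^0_w = \sO(-1)$ and $\Omega^1_w = \sO$.
$\hfill \square$
\\

The next lemma uses a purely inseparable multisection of a ruled surface, a
device which goes back to Raynaud's counterexample to Kodaira vanishing ([R]).
\begin{lemma}\label{surface}
For every prime $p$, there is a polarised pair $(S, D)$ over $\F_p$, with $S$
a surface, such that $H^{2,0}_1(S, D) \neq 0$ and $H^{*,*}_p(S, D) = 0$.
\end{lemma}
{\bf Proof.}
On $\PP^1 \times \PP^1$, with coordinates $x$ and $y$, consider the curves
$$\Gamma = \{y = x^p\}, \qquad L' = \{x = \infty\}, \qquad
L_c = \{y = c\} \quad (c = 0, 1, \infty).$$
The curve $\Gamma$ meets $L_c$ only at $(c,c)$. In the respective local
coordinates $(\xi, \eta) = (x,y)$, $(x-1,y-1)$ and $(1/x, 1/y)$, these two
curves are $\eta = \xi^p$ and $\eta = 0$. For each $c$, blow up $p$ times the
point where their strict transforms meet. Let $S$ be the resulting surface,
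and keep the same names for the strict transforms. The exceptional curves over
$(c,c)$ form a chain $G_{c,1}, \dots, G_{c,p}$, where $G_{c,i}$ gives the
monomial valuation with values $1$ on $\xi$ and $i$ on $\eta$. The curves
$\Gamma$ and $L_c$ meet $G_{c,p}$ in distinct points, and $L'$ meets $L_0$,
$L_1$ and $G_{\infty,1}$. Put
$$\Delta_+ = \Gamma + \sum_i (G_{0,i} + G_{1,i}), \qquad
\Delta_- = L_0 + L_1 + L_\infty + L' + \sum_i G_{\infty,i}.$$
Each of these is a connected tree of projective lines, and
$\Delta = \Delta_+ + \Delta_-$ has simple normal crossings. The curves $L_0$,
$L_1$ and $G_{\infty,p}$ meet $\Delta_+$ once each. The other $p+1$ components
of $\Delta_-$ do not meet it.

\medskip\noindent
{\bf Claim.} The sheaves $\Omega^j_S(\log \Delta)(-\Delta_-)$ have no
cohomology.
\medskip

The maps $H^*(S, \sO_S) \to H^*(\Delta_\pm, \sO)$ are isomorphisms, so
$\sO(-\Delta_\pm)$ have no cohomology. This gives the case $j = 0$ and, by
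Serre duality, the case $j = 2$. For $j = 1$ we use the exact sequences
$$0 \lra \Omega^1_S \lra \Omega^1_S(\log \Delta_+) \lra
\bigoplus_{C \subset \Delta_+} \sO_C \lra 0,$$
$$0 \lra \Omega^1_S(\log \Delta)(-\Delta_-) \lra \Omega^1_S(\log \Delta_+) \lra
\bigoplus_{C \subset \Delta_-} \Omega^1_C(C \cap \Delta_+) \lra 0.$$
The only cohomology of $\Omega^1_S$ is $H^1 = \Pic(S) \otimes \F_p$. It has
dimension $3p+2$, and the intersection form on it is non-degenerate. The
$G_{c,i}$ form a basis of the kernel of the push-forward
$\Pic(S) \to \Pic(\PP^1 \times \PP^1)$. In the target, $\Gamma$ is primitive,
and $L'$ and $L_\infty$ form a basis. Hence the $2p+1$ components of
$\Delta_+$ are linearly independent in $\Pic(S) \otimes \F_p$, and so are the
$p+1$ curves
\begin{equation}\label{inner}
L', \ L_\infty, \ G_{\infty,1}, \ \dots, \ G_{\infty,p-1}.
\end{equation}
By the first sequence, the only cohomology of $\Omega^1_S(\log \Delta_+)$ is
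$H^1$. It is the quotient of $\Pic(S) \otimes \F_p$ by the components of
$\Delta_+$, and has dimension $p+1$. In the last term of the second sequence,
three summands are $\sO(-1)$, and the others are the canonical bundles of the
curves (\ref{inner}). The induced map from $H^1$ to $\F_p^{p+1}$ is
intersection with these curves. It is surjective because they are independent,
so it is bijective. This proves the claim.

Put $h = y - x^p$, $f = y(y-1)$ and $g = h^{-2}f^{1-p}$. These are units on
$S - \Delta$. Regard $\theta = dx \wedge dy$ as a rational section of
$\Omega^2_S(\log \Delta)$. The orders along the components of $\Delta$ are as
follows, with $\Delta_+$ to the left of the double line.
$$
\begin{array}{c|cc||cccc}
 & \Gamma & G_{0,i},\, G_{1,i} & L_0,\, L_1 & L_\infty & L' & G_{\infty,i} \\
\hline
h & 1 & i & 0 & -1 & -p & -p \\
f & 0 & i & 1 & -2 & 0 & -2i \\
\theta & 1 & i+1 & 1 & -1 & -1 & -1-i \\
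h^3/f & 3 & 2i & -1 & -1 & -3p & 2i-3p \\
{\rm ord}\,\theta + \frac1p {\rm ord}\,g & 1 - \frac2p & 1 - \frac ip &
\frac1p & 1 & 1 & 1 + i - \frac{2i}p
\end{array}
$$
Consider the real divisors
$$D = \frac1p \, {\rm div}(g) + \sum_{C \subset \Delta} \epsilon_C C$$
with $0 < \epsilon_C < 1/p$ on $\Delta_+$ and $-1/p < \epsilon_C < 0$ on
$\Delta_-$. Some of these are ample. Indeed, the components of $\Delta$
generate $\Pic(S)$, so there is an ample divisor $A$ supported on $\Delta$.
By the fourth row, we can take
$\sum \epsilon_C C = \epsilon \, {\rm div}(h^3/f) + \epsilon^2 A$ with
$\epsilon > 0$ small. All these conditions on $D$ are open. We may therefore
choose the coefficients of $D$ to be fractions whose denominators are distinct
primes other than $p$. Then $(S, D)$ is a polarised pair with
$\Delta(1) = \Delta(p) = \Delta$.

We have $\fl{pD} = {\rm div}(g) - \Delta_-$, so $H^{*,*}_p = 0$ by the claim.
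The last row of the table is at least $0$ on $\Delta_+$ and at least $1/p$ on
$\Delta_-$. Hence ${\rm div}(\theta) + D \ge 0$, and $\theta$ is a non-zero
element of $H^{2,0}_1$.
$\hfill \square$

\section{Mayer-Vietoris sequences and topological cyclic homology}
In this section we express the groups $NK_n(R \otimes k;s)$, for $n \le 0$,
through the weight one part of topological Hochschild homology. Let $\T$ be
the circle group, and let $C_w \subset \T$ be its subgroup of order $w$. A
spectrum is $i$-connective if its homotopy groups vanish below degree $i$. For
a non-zero spectrum $N$ which is bounded above, $\tp(N)$ is the largest $i$
with $\pi_iN \neq 0$. We use the following facts, in which $V$ is a separated
noetherian $k_0$-scheme and $\HH$ is Hochschild homology over $k_0$.

\medskip\noindent
(A) If $k_0 = \Q$, then $\THH(V) = \HH(V)$. If $k_0 = \F_p$, then
$\THH_*(\F_p) = \F_p[\sigma]$ with $\sigma$ of degree $2$, and there is a
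cofibre sequence ([BMS], Theorem~6.7)
$$\Sigma^2\THH(V) \stackrel{\sigma}{\lra} \THH(V) \lra \HH(V).$$
A bounded below $\THH(\F_p)$-module is $i$-connective, or zero, as soon as its
reduction modulo $\sigma$ is. For a field $k \supset k_0$ one has
$\THH(V_k) = \THH(V) \otimes_{\THH(k_0)} \THH(k)$ and
$\THH_*(k) = \Omega^*_k \otimes \THH_*(k_0)$ ([H1], Theorem~B, in
characteristic $p$). If $V$ is smooth over $k_0$, then $\HH(V)$ has a natural
finite descending filtration with graded pieces $R\Gamma(V, \Omega^j)[j]$, the
HKR filtration.

\medskip\noindent
(B) Suppose that $\G_m$ acts on $V$, and that $V$ is covered by inv.\ affine
open sets. Then $\THH(V) = \bigoplus_w \THH(V)_w$. The cyclotomic Frobenius
$\varphi$ maps $\THH(V)_w$ to $(\THH(V)_{pw})^{tC_p}$ (cf.\ [AMMN],
Appendix~A). For $w > 0$, the spectrum $\THH(V)_w$ is naturally an equivariant
retract of $\THH(V)_w \otimes (\T/C_w)_+$. Both statements follow from the
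coaction $\THH(V) \to \THH(V) \otimes \THH(\Sph[z^{\pm 1}])$ and its counit,
since the part of weight $w$ of $\THH(\Sph[z^{\pm 1}])$ is the suspension
spectrum of the space of loops of degree $w$ in the circle.

\medskip\noindent
(C) For a bounded below cyclotomic $\THH(\F_p)$-module $N$, one has
$\TC(N) = \fib({\rm can} - \varphi : N^{h\T} \to N^{t\T})$, and the fibre of
${\rm can}$ is $\Sigma N_{h\T}$. For rational $N$ one has
$\TC(N) = N^{h\T}$ ([NS], Corollary~1.5).

\medskip\noindent
(D) If $V$ is smooth over $\F_p$, the fibre of
$\varphi : \THH(V) \to \THH(V)^{tC_p}$ is bounded above ([H2],
Proposition~6.6).

\medskip\noindent
(E) The functor $K^{\rm inf} = \fib(K \to \TC)$ is nil-invariant, and it takes
abstract blow-up squares to cartesian squares ([LT], Appendix~A; see [CHSW]
for characteristic zero).

\medskip
Fix a polarised pair $(B, D)$, with $R$, $X$ and $U$ as in section~2. For
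$w \ge 1$, put
$$M_w = \fib(\THH(R)_w \lra \THH(U)_w).$$
We shall need the following condition on the pair:
$$H^{j,q}_w(B, D) = 0 \quad \mbox{whenever $w \ge 2$ and
$q \ge \max(j, 1)$}. \eqno(*)$$

\begin{lemma}\label{conn}
The connectivity of $M_w$ tends to infinity with $w$. If $(*)$ holds, then
$M_w$ is $0$-connective for every $w \ge 2$.
\end{lemma}
{\bf Proof.}
By (A), we may replace $\THH$ by $\HH$. Let $\mathfrak m$ be the ideal of the
vertex. The fibre of $\HH(R) \to \HH(U)$ is $R\Gamma_{\mathfrak m}\HH(R)$. Its
homotopy group in degree $i$ is built from subquotients of the finitely many
modules $H^q_{\mathfrak m}(\HH_{i+q}(R))$, $0 \le q \le \dim R$. Each
$\HH_j(R)$ is a finitely generated graded $R$-module, so its local cohomology
vanishes in large weights. This proves the first assertion.

Assume $(*)$, and let $w \ge 2$. By lemma~\ref{forms},
$H^q(U, \Omega^j)_w = 0$ for $q \ge \max(j,1)$. The HKR filtration shows that
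$\HH(U)_w$ is $0$-connective, with $\pi_0 = H^0(U, \sO)_w = R_w$. The spectrum
$\HH(R)_w$ is also $0$-connective, and the map between the two is an
isomorphism on $\pi_0$. So its fibre is $0$-connective.
$\hfill \square$

\begin{lemma}\label{top}
Let $a \ge 0$ and $b \ge 1$. Suppose that $H^{a,b}_1 \neq 0$, and that
$H^{j,q}_1 = 0$ unless $j \le a$ and $q \ge b$. \\
(i) If $k_0 = \Q$, then $M_1$ is bounded above and $\tp(M_1) = a - b$. \\
(ii) If $k_0 = \F_p$ and $H^{*,*}_p = 0$, then $M_1$ is bounded above and
$\tp(M_1) = a - b - 3$.
\end{lemma}
{\bf Proof.}
Since $R_1 = H^{0,0}_1 = 0$, we have $\THH(R)_1 = 0$, and so
$M_1 = \Sigma^{-1}\THH(U)_1$. By lemma~\ref{forms}, the group
$H^q(U, \Omega^j)_1$ vanishes unless $j \le a+1$ and $q \ge b$, and
$H^b(U, \Omega^{a+1})_1 \cong H^{a,b}_1$. Thus the last non-zero step of the
HKR filtration of $\HH(U)_1$ has top degree $a+1-b$, and the quotient by it
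has no homotopy above degree $a-b$. Hence
\begin{equation}\label{tophh}
\tp(\HH(U)_1) = a + 1 - b.
\end{equation}
This proves (i).

In case (ii), lemma~\ref{forms} and the HKR filtration give $\HH(U)_p = 0$,
and then $\THH(U)_p = 0$ by (A). By (B), $\varphi$ is zero on the summand
$\THH(U)_1$. By (D), it is injective on homotopy groups of large degree.
Therefore $\THH(U)_1$ is bounded above. It is non-zero by (\ref{tophh}); let
$i$ be its top degree. The cofibre sequence in (A) gives
$\pi_{i+3}\HH(U)_1 \cong \pi_i\THH(U)_1$, and shows that the higher homotopy
groups of $\HH(U)_1$ vanish. So $i = a - b - 2$.
$\hfill \square$
\\

Let $k \supset k_0$ be a field, and write $R_k = R \otimes k$. For $s \ge 0$,
put
$$M_w(s) = \big(M_w \otimes_{\THH(k_0)} \THH(k)\big) \otimes
\THH(\Sph[t_1, \dots, t_s]).$$
We come to the main result of this section. The filtration by weights in its
proof is the one familiar from the work of Hesselholt and Madsen and of Speirs
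on truncated polynomial algebras ([HM], [SP]).

\begin{theorem}\label{MV}
If $(*)$ holds, then for all $n \le 0$ and $s \ge 0$,
$$NK_n(R_k;s) \cong \pi_n\big(M_1(s)^{h\T}\big) \big/
\pi_n\big(M_1(0)^{h\T}\big).$$
\end{theorem}
{\bf Proof.}
Take $\tilde Y$ and $E = \bigcup E_i$ from lemma~\ref{res}. For a set $I$ of
indices, let $E_I = \bigcap_{i \in I} E_i$, with $E_\emptyset = \tilde Y$. Let
$\Phi$ be a contravariant functor from schemes to spectra. Write $\Phi(X, o)$
for the fibre of $\Phi(X) \to \Phi(o)$, and $\Phi(\tilde Y, E)$ for the total
fibre of the cube $I \mapsto \Phi(E_I)$. The failure of the Mayer-Vietoris
property is measured by
$$\Phi^\sharp = \fib\big(\Phi(X, o) \lra \Phi(\tilde Y, E)\big).$$
Let $\Phi^\sharp(s)$ be the same construction applied to the functor
$V \mapsto \Phi(V \times_{k_0} \A^s_k)$.

We apply (E) to the map $\tilde Y \to X$ and, by induction on the number of
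components, to the closed cover of $E$ by the $E_i$. This gives
$(K^{\rm inf})^\sharp(s) = 0$, and hence
\begin{equation}\label{trace}
K^\sharp(s) \simeq \TC^\sharp(s) = \TC(\THH^\sharp(s)).
\end{equation}
The point $o$ and all the $E_I$ are smooth, so over $k$ their $K$-theory is
homotopy invariant. It follows that
\begin{equation}\label{nk}
NK_n(R_k;s) \cong \pi_nK^\sharp(s)/\pi_nK^\sharp(0).
\end{equation}

Next we identify $\THH^\sharp$. The exact sequence
$$0 \lra \Omega^j_{\tilde Y}(\log E)(-E) \lra \Omega^j_{\tilde Y} \lra
\bigoplus_{|I| = 1} \Omega^j_{E_I} \lra \bigoplus_{|I| = 2} \Omega^j_{E_I}
\lra \cdots$$
shows that the HKR filtration of $\HH(\tilde Y, E)$ has graded pieces
$R\Gamma(\tilde Y, \Omega^j(\log E)(-E))[j]$. By lemma~\ref{res} and (A), the
spectrum $\THH(\tilde Y, E)_w$ is zero for $w \le 0$, and restriction
identifies it with $\THH(U)_w$ for $w > 0$. Likewise $\THH(X, o)_w$ is zero
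for $w \le 0$ and is $\THH(R)_w$ for $w > 0$. Therefore
$$\THH^\sharp(s) = \bigoplus_{w \ge 1} M_w(s).$$
By (B), $\varphi$ multiplies the weight by $p$, and $M_w(s)$ is an equivariant
retract of $M_w(s) \otimes (\T/C_w)_+$. The Tate construction vanishes on
induced $\T$-spectra. So $M_w(s)^{t\T} = 0$ for $w = 1$, and for all $w$ if
$k_0 = \Q$.

By lemma~\ref{conn}, the direct sum above is also a product, and the same
holds for its homotopy orbits. In characteristic $p$, (C) and (\ref{trace})
now give
$$K^\sharp(s) \simeq \fib\Big({\rm can} - \varphi :
\prod_{w \ge 1} M_w(s)^{h\T} \lra \prod_{w \ge 1} M_w(s)^{t\T}\Big).$$
In characteristic zero the same formula holds, the second product being zero.
Filter both products by the weight. As $\varphi$ raises the weight, we obtain
a complete descending filtration of $K^\sharp(s)$ with graded pieces
$\Sigma M_w(s)_{h\T}$. By lemma~\ref{conn}, the pieces with $w \ge 2$ are
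$1$-connective, and their connectivity tends to infinity. The piece with
$w = 1$ is $M_1(s)^{h\T}$. Thus the projection
$K^\sharp(s) \to M_1(s)^{h\T}$ has a $1$-connective fibre, and so it is an
isomorphism on $\pi_n$ for $n \le 0$. Together with (\ref{nk}), this proves
the theorem.
$\hfill \square$

\begin{corollary}\label{count}
Assume that $(*)$ holds, that $M_1$ is non-zero and bounded above, and that
$e = \dim_k \Omega^1_k$ is finite. Let $r \ge 0$ and $n \le 0$ satisfy
$$\tp(M_1) + e + r = n - 1.$$
Then $NK_n(R_k;s) = 0$ if and only if $s \le r$.
\end{corollary}
{\bf Proof.}
By (A), $\THH(k)$ is a free $\THH(k_0)$-module whose highest generator has
degree $e$. The spectrum
$\THH(\Sph[t]) = \Sph \oplus \bigoplus_{i \ge 1} \Sigma^\infty_+ (\T/C_i)$ is,
if we forget the action, a sum of spheres of dimensions $0$ and $1$. Hence
$M_1(s)$ is a sum of shifts of $M_1$, the largest shift being $e + s$. So
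$\tp(M_1(s)) = n - 1 + s - r$. As $\T$ is connected, passing to homotopy fixed
points does not change the top homotopy group of a spectrum which is bounded
above, and creates none in higher degrees. Thus $\pi_n(M_1(s)^{h\T})$ is zero
for $0 \le s \le r$ and non-zero for $s = r+1$. Theorem~\ref{MV} gives the
assertion for $s \le r+1$. For larger $s$, the group $NK_n(R_k;r+1)$ is a
direct summand of $NK_n(R_k;s)$.
$\hfill \square$

\section{Proofs of main theorems}
{\bf {\large Proof of Theorem~\ref{thm1}.}}
Here $k_0 = \F_p$ and $\dim_k \Omega^1_k = e$. Let $(S, D_S)$ be the pair of
lemma~\ref{surface}. Apply Serre vanishing separately to each residue class of
$w$ modulo the product of the denominators of $D_S$. This gives an integer
$w_0 \ge 1$ such that $H^{j,q}_w(S, D_S) = 0$ for $q \ge 1$ and $w > w_0$.

Put $v = r - n + e + 3$. Let $(B, D)$ be the product of $(S, D_S)$, three
pairs of the form $(\PP^1, D^+)$, and $v$ pairs of the form $(\PP^1, D^-)$. We
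choose the primes in these $v+3$ factors to be distinct, and larger than $p$,
$w_0$ and the denominators of $D_S$. Then $(B, D)$ is a polarised pair. The
ring $R_k$ is a finitely generated normal graded domain of dimension
$v + 6 = r - n + e + 9$. It is smooth away from the vertex by
lemma~\ref{forms}.

We compute $H^{j,q}_w(B, D)$ from lemmas~\ref{curves} and \ref{surface} by the
K\"unneth formula. For $w > w_0$, no factor has higher cohomology, so only
$q = 0$ occurs. For $2 \le w \le w_0$, the factors $D^+$ together contribute
the bidegree $(3,0)$, the factors $D^-$ have $q = 0$, and the surface has
$q \le 2$. So only bidegrees with $j > q$ occur. This proves $(*)$.

For $w = p$, everything vanishes because of the factor $S$. For $w = 1$ we get
$$H^{j,q}_1(B, D) \cong H^{j-3,\,q-v}_1(S, D_S).$$
Thus lemma~\ref{top}(ii) applies with $(a, b) = (5, v)$, and gives
$\tp(M_1) = 2 - v$. By the choice of $v$, we have
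$\tp(M_1) + e + r = n - 1$. Corollary~\ref{count} shows that $R_k$ has the
required property.
$\hfill \square$
\\
\\
{\bf {\large Proof of Theorem~\ref{thm2}.}}
Here $k_0 = \Q$, and again $\dim_k \Omega^1_k = e$. Put $v = r - n + e + 1$,
and let $(B, D)$ be the product of $v$ pairs of the form $(\PP^1, D^-)$, with
distinct primes. The ring $R_k$ has dimension $v + 1$, and is smooth away from
the vertex. By lemma~\ref{curves}, condition $(*)$ holds, and $H^{*,*}_1$ is
one-dimensional, of bidegree $(0, v)$. Lemma~\ref{top}(i) gives
$\tp(M_1) = -v$, and corollary~\ref{count} finishes the proof.
$\hfill \square$
\\
\\
{\bf Remark.} This simpler construction fails in characteristic $p$. Form the
same product over $\F_p$. Then $\HH(U)_1$ is one-dimensional in each of the
degrees $-v$ and $1-v$, and zero in the others. The cofibre sequence in (A)
then forces $\sigma$ to be injective on $\pi_*M_1$, so that $\pi_iM_1 \neq 0$
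for all $i \ge -v-1$. By Theorem~\ref{MV}, $NK_n(R;1)$ contains
$\pi_n((M_1 \otimes \T_+)^{h\T}) = \pi_{n-1}M_1$ for $n \le 0$. It is
therefore non-zero whenever $-v \le n \le 0$.
\\
\\
{\bf {\large Proof of Corollary~\ref{cor}.}}
For (i), take the ring $R$ of Theorem~\ref{thm1} or \ref{thm2} with $k = k_0$
and $n = 0$. Since $NK_0(R;1) = 0$, the evaluations at $t = 0$ and $t = 1$
agree on $K_0(R[t])$. Compose them with the homomorphism $R \to R[t]$ which
multiplies $R_w$ by $t^w$. This shows that the identity of $K_0(R)$ factors
through $K_0(k_0) = \Z$. Hence $K_0(R[t_1, \dots, t_s])$ is generated by the
free module exactly when $s \le r$.

For (ii), let $R'$ be the ring of Theorem~\ref{thm1} for $k = \F_p$ and the
integers $r$ and $n+1$. Choose a surjection onto $R'$ from a polynomial ring
$P$ over $\Z$ in finitely many variables, and put $R = P \times_{R'} P$. This
is a subring of $P \times P$, finite over the diagonal. It is therefore
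reduced, flat and finitely generated. As $P$ is regular, the Mayer-Vietoris
sequence of a Milnor square in degrees at most zero ([W], Theorem~III.4.3)
gives $NK_n(R;s) \cong NK_{n+1}(R';s)$ for all $s$.

For (iii), only $n \ge 1$ remains. Let $\Sigma$ be Karoubi's suspension of the
ring $\Z$, so that $K_{i+1}(\Sigma \otimes A) \cong K_i(A)$ naturally in the
ring $A$ (see [CT]). With $R$ as in (i), the algebra
$\Sigma^{\otimes n} \otimes R$ has the required property.
$\hfill \square$

\begin{thebibliography}{CHWW3}
\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, {\it On the
Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem[B]{B} H. Bass, {\it Some problems in ``classical'' algebraic
$K$-theory}, Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer,
1973.
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, {\it Topological Hochschild
homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
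\bibitem[CHSW]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel,
{\it Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math.
167 (2008).
\bibitem[CHWW1]{CHWW1} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel,
{\it Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181
(2010).
\bibitem[CHWW2]{CHWW2} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel,
{\it A negative answer to a question of Bass}, Proc. Amer. Math. Soc. 139
(2011).
\bibitem[CHWW3]{CHWW3} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel,
{\it $K$-theory of cones of smooth varieties}, J. Algebraic Geom. 22 (2013).
\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, {\it Toric varieties}, Grad.
Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem[CO]{CO} G. Corti\~nas, {\it The obstruction to excision in $K$-theory
and in cyclic homology}, Invent. Math. 164 (2006).
\bibitem[CT]{CT} G. Corti\~nas, A. Thom, {\it Bivariant algebraic $K$-theory},
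J. Reine Angew. Math. 610 (2007).
\bibitem[D]{D} M. Demazure, {\it Anneaux gradu\'es normaux}, Introduction \`a
la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988.
\bibitem[GO]{GO} T. Goodwillie, {\it Relative algebraic $K$-theory and cyclic
homology}, Ann. of Math. 124 (1986).
\bibitem[H1]{H1} L. Hesselholt, {\it On the $p$-typical curves in Quillen's
$K$-theory}, Acta Math. 177 (1996).
\bibitem[H2]{H2} L. Hesselholt, {\it Topological Hochschild homology and the
Hasse-Weil zeta function}, Contemp. Math. 708 (2018).
\bibitem[HM]{HM} L. Hesselholt, I. Madsen, {\it Cyclic polytopes and $K$-theory
of truncated polynomial algebras}, Invent. Math. 130 (1997).
\bibitem[K]{K} A. Krishna, {\it On $K_2$ of 1-dimensional local rings}, arXiv
preprint, February 2004.
\bibitem[KO]{KO} J. Koll\'ar, {\it Seifert $\G_m$-bundles}, arXiv:math/0404386.
\bibitem[LT]{LT} M. Land, G. Tamme, {\it On the $K$-theory of pullbacks}, Ann.
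of Math. 190 (2019).
\bibitem[NS]{NS} T. Nikolaus, P. Scholze, {\it On topological cyclic homology},
Acta Math. 221 (2018).
\bibitem[R]{R} M. Raynaud, {\it Contre-exemple au ``vanishing theorem'' en
caract\'eristique $p > 0$}, C. P. Ramanujam: a tribute, Springer, 1978.
\bibitem[S]{S} W. Shen, {\it On higher Du Bois singularities and
$K$-regularity}, arXiv:2504.12402.
\bibitem[SP]{SP} M. Speirs, {\it On the $K$-theory of truncated polynomial
algebras, revisited}, Adv. Math. 366 (2020).
\bibitem[W]{W} C. Weibel, {\it The $K$-book}, Grad. Stud. Math. 145, Amer.
Math. Soc., 2013.
\end{thebibliography}
\end{document}
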